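\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Local and global regularity]{Bernoulli convolutions and refinable
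functions: a local-to-global dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for homogeneous self-similar measures on the line and,
more generally, for refinable distributions with arbitrary real dilation and
translations. On a given interval, either the distribution is a polynomial, or
its regularity there determines its regularity on the whole line. Moreover, a
nonzero polynomial piece can occur only if a power of the contraction ratio is
rational. Every Bernoulli convolution other than the classical splines turns
out to have exactly the same H\"older, Sobolev and Besov regularity on all
intervals that meet its support.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $\la\in(0,1)$, let $D\subset\R$ be a finite set of at least two digits and
let $c_d$, $d\in D$, be nonzero complex weights with $\sum_d c_d=1$. We write
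$\hat T(z)=\langle T,e^{-izx}\rangle$ for the Fourier transform. The product
\begin{equation}\label{Phi}
\Phi(z):=\prod_{j\ge0}m(\la^jz),\qquad m(z):=\sum_{d\in D}c_d\,e^{-idz},
\end{equation}
is the Fourier transform of a compactly supported distribution $\mu$, the
\emph{refinable distribution} determined by these data (see~\cite{DL}). When
the weights are positive, $\mu$ is the self-similar measure of the maps
$x\mapsto\la x+d$. When there are just two digits, with weights $p$ and $1-p$
in $(0,1)$, it is the \emph{Bernoulli convolution} $\mu_{\la,p}$. When $1/\la$
and the digits are integers, we obtain the scaling functions of wavelet theory
and the limit functions of subdivision schemes.

A classical problem is to describe the regularity of $\mu$. Consider the fair
Bernoulli convolution, with $p=1/2$ and $\la>1/2$. It is singular if $1/\la$
is a Pisot number~\cite{Er39}. On the other hand, it has an $L^2$ density for
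almost every $\la$~\cite{So}, and a $C^k$ density for almost every $\la$ close
enough to $1$~\cite{Er40}. The density is continuous for all $\la>2^{-1/2}$
outside a set of dimension zero~\cite{Sh}. Explicit parameters with a
continuous density were found by Yu~\cite{Yu} and by Kittle and
Kogler~\cite{KK}. We refer to~\cite{PSS,Va} for surveys.

These results concern $\mu$ as a whole. In this paper we ask whether its
regularity is the same throughout its support. \emph{If $\mu$ is continuous,
H\"older or differentiable on one interval of its support, must it be so
everywhere?}

For properties that involve only the size of a positive measure, such as
having an $L^q$ density, the answer is clearly yes, because on every such
interval $\mu$ dominates a small copy of itself. The law of pure
types~\cite{JW} and the theorem of Mauldin and Simon~\cite{MS} on equivalence
with Lebesgue measure also express uniformity at this level. For continuity or
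any higher regularity, domination gives no information. Near an interior point,
$\mu$ is a sum of exponentially many overlapping copies of itself, and their
singularities may cancel. They do cancel for $p=1/2$ and $\la=2^{-1/s}$, when
the density is a spline.

The earlier work known to us avoids this difficulty in one of two ways. At an
endpoint of the support only one copy is present. This was exploited by
Dubickas and Xu~\cite{DX}, and it is known that $\mu$ is never $C^\infty$ on
the whole line~\cite{DL,DX,WX}. When $1/\la$ and the digits are integers, the
copies sit on a lattice and the problem becomes finite dimensional. In that
setting Huang and Sun~\cite{HS} related local to global H\"older continuity,
and Protasov~\cite{Pr} classified the piecewise smooth solutions. The
paper~\cite{HS} is the closest precedent for our results.

We answer the question for all values of the parameters. Our main result says
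that polynomial pieces are the only obstruction. The zero function counts as a
polynomial.

\begin{theorem}\label{main}
Let $\mu$ be a refinable distribution and let $J$ be a bounded open interval.
Either $\mu$ is a polynomial on $J$, or else there are $C<\infty$ and $\ep>0$
such that
\begin{equation}\label{obs}
\norm{\psi*\mu}_{L^q(\R)}\le C\,\norm{\psi*\mu}_{L^q(J)}
\end{equation}
for all $\psi\in C_c^\infty(-\ep,\ep)$ and all $1\le q\le\infty$.
\end{theorem}

Since $\psi$ is arbitrary, regularity passes from $J$ to $\R$ with no loss.

\begin{corollary}\label{spaces}
Let $X$ be one of the following spaces on $\R$:
$$C^k,\qquad C^{k,\alpha},\qquad W^{k,q},\qquad BV,\qquad B^s_{q,r},\qquad
\{f\colon \hat f(u)=O(|u|^{-s})\},$$
where $k\ge0$, $0<\alpha\le1$, $s>0$ and $1\le q,r\le\infty$. Let $J$ be an
open interval on which $\mu$ is not a polynomial. If $\chi\mu\in X$ for all
$\chi\in C_c^\infty(J)$, then $\mu\in X$.
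\end{corollary}

The first alternative of the dichotomy is subject to an arithmetic constraint.

\begin{theorem}\label{poly}
If $\mu$ is a nonzero polynomial on some open interval, then $\la^s\in\Q$ for
some integer $s\ge1$. For a Bernoulli convolution this happens if and only if
$p=1/2$ and $\la=2^{-1/s}$ for some integer $s\ge1$.
\end{theorem}

Combining these statements we obtain the following.

\begin{corollary}\label{bern}
Assume that $(\la,p)$ is not of the form $(2^{-1/s},1/2)$ and let $J$ be any
open interval that meets the support of $\mu_{\la,p}$. For each space $X$
above, $\mu_{\la,p}$ belongs to $X$ locally on $J$ if and only if
$\mu_{\la,p}\in X$. In particular, it has no $C^{k,\alpha}$ density on $J$ if
$$k+\alpha+1>\frac{\log\max\{p,1-p\}}{\log\la}.$$
\end{corollary}

For instance, for every $1/2<\la<2^{-1/2}$ the density of the fair Bernoulli
convolution, if it exists, is Lipschitz on no subinterval of its support. We
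stress that the results hold for each individual parameter, including those
for which absolute continuity is undecided. They do not determine the global
regularity itself, and we do not treat self-similar measures with unequal
contraction ratios.

Let us describe the proof. If~\eqref{obs} fails, we modulate $\mu$ at high
frequency and pass to a limit, as in H\"ormander's localizations at
infinity~\cite[Section 10.2]{Ho}. This twists the weights by a character of the
group generated by the numbers $\la^jd$, and it makes the cancellation on $J$
exact. A related compact group appears in Lawton's work on Pisot
dilations~\cite{La}. We then show that exact cancellation for one character at
each scale forces it for almost every character. The conclusion is reached in
three different ways.
\begin{itemize}
\item If $\la$ is an algebraic integer, an expanding Galois conjugate allows us
to approach the trivial character and recover $\mu$.
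\item If a power of $\la$ is rational, a similar limit recovers a derivative of
$\mu$.
\item Otherwise, we vary the character at small scales while keeping it fixed
at large scales. This gives convolution equations without common zeros, as in
the local two-circles theorem of Berenstein and Gay~\cite{BG}.
\end{itemize}

In Section~\ref{null} we introduce null intervals and prove~\eqref{obs} on all
other intervals. In Section~\ref{twisted} we pass to almost every character. In
Section~\ref{dichotomy} we show that $\mu$ is a polynomial on every null
interval and derive the statements above. Section~\ref{examples} contains
examples.

\section{Null intervals}\label{null}

Translating or rescaling the digits translates or rescales $\mu$. Until
Section~\ref{examples} we therefore assume that $0\in D\subset[0,1-\la]$. Put
$$\nu_j:=\sum_{d\in D}c_d\,\delta_{\la^jd},\qquad
\sigma_n:=\nu_0*\cdots*\nu_{n-1}.$$
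Then
\begin{equation}\label{split}
\mu=\sigma_n*\mu_n,\quad\text{where}\quad\hat\mu_n(z)=\Phi(\la^nz)
\quad\text{and}\quad\supp\mu_n\subset[0,\la^n].
\end{equation}

Let $M_n\subset\R$ be the additive group generated by the numbers $\la^jd$ with
$d\in D$ and $0\le j<n$, and let $M:=\bigcup_nM_n$, with the discrete topology.
Let $H$ be the group of its characters $\theta\colon M\to\{|w|=1\}$. It is
compact and metrizable, and we denote its Haar probability measure by $\Pp$.
For $t\in\R$, the function $e_t(x):=e^{-itx}$ restricts to an element of $H$,
which we also call $e_t$.

Given a finitely supported measure $\sigma$ on $M$ and $\theta\in H$, we write
$\sigma^\theta$ for the measure with
$\sigma^\theta(\{x\})=\theta(x)\,\sigma(\{x\})$. This operation preserves the
support and commutes with convolution.

\begin{definition}\label{def null}
A bounded open interval $J$ is called \emph{null} if for every $n\ge1$ there
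are $\theta\in H$ and a nonzero distribution $T$ supported in
$[-2\la^n,2\la^n]$ such that $\sigma_n^\theta*T=0$ on $J$.
\end{definition}

\begin{remark}\label{poly is null}
If $\mu$ is a polynomial of degree less than $k$ on $J$, then $J$ is null.
Indeed, by~\eqref{split} we may take $\theta=1$ and $T=\partial^k\mu_n$.
\end{remark}

\begin{proposition}\label{not null}
If $J$ is not null, then~\eqref{obs} holds for some $C$ and $\ep$.
\end{proposition}

\begin{proof}
Fix $n$ for which there is no pair $(\theta,T)$ as in
Definition~\ref{def null}. Let $\sigma=\sigma_n$, let $\norm{\sigma}$ be its
total variation, and put
$$W:=[-2\la^n,2\la^n],\qquad Bg:=1_J\cdot\bigl(\sigma*(1_W\,g)\bigr).$$

\smallskip
\noindent\textbf{Step 1}: \emph{$B$ is bounded below on $L^2(W)$.}
Suppose instead that $g_k\in L^2(W)$ are unit vectors with
$\norm{Bg_k}_2\le1/k$, for $k\ge2$. For $s=1,2$ consider the Sobolev norms
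$\norm{f}_{-s}^2=\int|\hat f(u)|^2(1+u^2)^{-s}du$. By Fubini and Plancherel,
$$\int_\R\norm{e_tf}_{-s}^2\,dt=a_s\norm{f}_2^2$$
with constants $a_s\in(0,\infty)$. Comparing integrals, we find $t=t_k$ such
that
$$\norm{e_tg_k}_{-1}^2+k\,\norm{e_tBg_k}_{-1}^2
<\frac{2a_1}{a_2}\,\norm{e_tg_k}_{-2}^2 .$$
The functions $T_k:=e_{t_k}g_k/\norm{e_{t_k}g_k}_{-2}$ are supported in $W$ and
bounded in the norm $\norm{\cdot}_{-1}$. By Rellich's theorem, a subsequence
converges in the norm $\norm{\cdot}_{-2}$ to a distribution $T$ supported in
$W$, and $\norm{T}_{-2}=1$. We may also assume that $e_{t_k}\to\theta$ in $H$.
Since $e_t\,(\sigma*g)=\sigma^{e_t}*(e_tg)$, the restriction of
$\sigma^{e_{t_k}}*T_k$ to $J$ agrees with
$e_{t_k}Bg_k/\norm{e_{t_k}g_k}_{-2}$, which tends to zero. Hence
$\sigma^\theta*T=0$ on $J$, contrary to the choice of $n$.

\smallskip
\noindent\textbf{Step 2}: \emph{$B$ is bounded below on $L^q(W)$, uniformly in
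$q$.} We use the standard argument for inverses of band
matrices (see~\cite{DMS}). By Step 1, the operator
$R:=1_W-\norm{\sigma}^{-2}B^*B$ has norm at most some $\varrho<1$ on $L^2(\R)$.
Let $V:=\supp\sigma-\supp\sigma$ and let $V_k$ be its $k$-fold sumset, so that
$\#V_k\le(k+1)^{\#V}$. Then
$$R^kg(x)=\sum_{v\in V_k}a_{k,v}(x)\,g(x-v)$$
with step functions $a_{k,v}$. When $g$ is the indicator function of a short
enough interval, the terms of this sum have disjoint supports. It follows that
$\norm{a_{k,v}}_\infty\le\varrho^k$, so $R^k$ has norm at most
$(k+1)^{\#V}\varrho^k$ on every $L^q(\R)$. For $g\in L^q(W)$ we obtain
$$g=\sum_{k\ge0}R^k(g-Rg)=\norm{\sigma}^{-2}\sum_{k\ge0}R^kB^*Bg .$$
As $B^*$ has norm at most $\norm{\sigma}$ on $L^q(\R)$, this gives
$\norm{g}_q\le C\norm{Bg}_q$ with $C$ independent of $q$.

\smallskip
Finally, let $\ep=\la^n$ and $\psi\in C_c^\infty(-\ep,\ep)$. The smooth
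function $g=\psi*\mu_n$ is supported in $W$ and $\sigma*g=\psi*\mu$. Therefore
$$\norm{\psi*\mu}_{L^q(\R)}\le\norm{\sigma}\,\norm{g}_q
\le C\norm{\sigma}\,\norm{\psi*\mu}_{L^q(J)}.\qedhere$$
\end{proof}

\section{Twisted products}\label{twisted}

Definition~\ref{def null} gives no control over the character $\theta$ or the
distribution $T$. In this section we replace them by a typical character and an
explicit infinite product. The Fourier transform of $\nu_j^\theta$ is
$$m_j(\theta,z):=\sum_{d\in D}c_d\,\theta(\la^jd)\,e^{-iz\la^jd},$$
and $m_j(\theta e_t,z)=m_j(\theta,z+t)$. We first estimate how often it is
small. Put
$$\kappa:=1/(\#D-1),\qquad\gamma:=2/\kappa.$$

\begin{lemma}\label{sublevel}
For every $A\ge1$ there is $C<\infty$ with the following property. Let
$f(u)=\sum_{d\in D}c_d'\,e^{i\omega_du}$, where $|c_d'|=|c_d|$ and the real
frequencies satisfy $A^{-1}\le|\omega_d-\omega_{d'}|\le A$ for $d\ne d'$. Then
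for every interval $I$ with $|I|\ge A^{-1}$ and every $\delta>0$,
$$\bigl|\{u\in I\colon|f(u)|<\delta\}\bigr|\le C\,\delta^\kappa\,|I|.$$
\end{lemma}

\begin{proof}
We may assume that $\omega_0=0$ and that the left endpoint of $I$ is $0$. The
admissible $f$ then form a compact family of nonzero analytic functions, so
$\sup_I|f|\ge c(A)>0$. The Tur\'an--Nazarov inequality~\cite{Na} states that
$$\sup_I|f|\le\bigl(C'|I|/|E|\bigr)^{\#D-1}\sup_E|f|$$
for all $E\subset I$ of positive measure, where $C'$ is absolute. Apply it to
the sublevel set.
\end{proof}

\begin{remark}\label{equi}
Let $\theta_n\in H$ and let $t$ be uniformly distributed in an interval $I_n$,
where $|I_n|\to\infty$. The law of $\theta_ne_t$ converges weakly to $\Pp$,
because the mean of $\theta_n(x)e^{-itx}$ tends to zero for each
$x\in M\setminus\{0\}$. Together with Lemma~\ref{sublevel}, this gives
\begin{equation}\label{haar small}
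\Pp\bigl\{|m_j(\theta,0)|<\delta\bigr\}\le C\delta^\kappa
\qquad\text{for all }j\ge0,\ \delta>0.
\end{equation}
\end{remark}

\begin{definition}
Let $K\ge1$. A character $\theta$ is \emph{$K$-tame at level $j$} if
$$|m_j(\theta,0)|\ge K^{-1}(j+1)^{-\gamma}.$$
It is \emph{$K$-tame} if this holds for all $j\ge0$, and \emph{tame} if it is
$K$-tame for some $K$.
\end{definition}

By~\eqref{haar small}, almost every character is tame. If $\theta$ is $K$-tame
at level $j$, the normalized factor
$h_j(\theta,z):=m_j(\theta,z)/m_j(\theta,0)$ satisfies
\begin{equation}\label{factor}
|h_j(\theta,u)-1|\le CK(j+1)^\gamma\la^j|u|\le C_K\,\la^{j/2}|u|,
\qquad u\in\R.
\end{equation}
Since $\log(1+x)\le3x^{1/3}$, any product over distinct levels at which
$\theta$ is $K$-tame obeys
\begin{equation}\label{growth}
\prod_j|h_j(\theta,u)|\le\exp\bigl(C'_K|u|^{1/3}\bigr),\qquad u\in\R.
\end{equation}
For tame $\theta$ we define the \emph{twisted product}
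$$\Phi_\theta(z):=\prod_{j\ge0}h_j(\theta,z).$$
The bound~\eqref{factor} holds on each compact subset of $\C$ with a larger
constant. Hence the product converges locally uniformly, and its zeros are
those of its factors. The trivial character is $1$-tame and $\Phi_1=\Phi$.

To accommodate the growth in~\eqref{growth}, we fix smooth functions
$\beta_k\ge0$, $k\ge1$, such that
$$\supp\beta_k\subset[-1/k,1/k],\qquad\int\beta_k=1,\qquad
|\hat\beta_k(u)|\le C_k\,e^{-|u|^{1/2}}\quad(u\in\R).$$
Bump functions in a Gevrey class of order less than $2$ will do
(see~\cite[Theorem 1.3.5]{Ho}).

\begin{definition}
A continuous function $\Psi$ on $\R$ with $|\Psi(u)|\le C\exp(C|u|^{1/3})$ has a
\emph{gap on $J$} if
\begin{equation}\label{gap}
\int_\R e^{ixu}\,\hat\beta_k(u)\,\Psi(u)\,du=0
\quad\text{whenever }[x-1/k,\,x+1/k]\subset J.
\end{equation}
\end{definition}

\begin{remark}\label{closed}
If $T$ is a compactly supported distribution, the integral in~\eqref{gap} for
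$\Psi=\hat T$ equals $2\pi(\beta_k*T)(x)$. Thus $\hat T$ has a gap on $J$ if
and only if $T=0$ on $J$. By dominated convergence, a pointwise limit of
functions with a gap on $J$ satisfies~\eqref{gap}, provided that they obey the
growth bound with a common constant.
\end{remark}

\begin{proposition}\label{typical}
If $J$ is null, then $\Phi_\theta$ has a gap on $J$ for $\Pp$-almost every
$\theta$.
\end{proposition}

\begin{proof}
It suffices to verify~\eqref{gap} for rational $x$, so we may fix $k$ and $x$.
Put $w(u):=e^{ixu}\hat\beta_k(u)$ and
$$Y_l(\theta):=\int w(u)\prod_{j<l}h_j(\theta,u)\,du.$$
If $\theta$ is $K$-tame at all levels $j<n$, then~\eqref{factor}
and~\eqref{growth} give
\begin{equation}\label{cauchy}
|Y_n(\theta)-Y_l(\theta)|\le C\la^{l/2}\qquad\text{for }l\le n,
\end{equation}
where $C$ depends on $K$ and $k$ but not on $l$, $n$ or $\theta$.

For each $n$ take $(\theta_n,T_n)$ as in Definition~\ref{def null}. Convolving
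$T_n$ with a narrow bump function, we obtain a smooth function $g_n\ne0$
supported in $[-3\la^n,3\la^n]$. For large $n$, the function
$f_n:=\sigma_n^{\theta_n}*g_n$ vanishes on $[x-1/k,x+1/k]$. Normalize
$G:=\hat g_n$ so that $\max_\R|G|=G(t_n)=1$. By Bernstein's inequality,
$|G'|\le3\la^n$ on $\R$. For $t$ in $I_n:=[t_n,\,t_n+\la^{-n}/6]$ we thus have
\begin{equation}\label{flat}
|G(t)|\ge\frac12,\qquad
\Bigl|\frac{G(t+u)}{G(t)}-1\Bigr|\le6\la^n|u|\quad(u\in\R).
\end{equation}

For $j<n$, apply Lemma~\ref{sublevel} to $m_j(\theta_n,t)$ in the variable
$\la^jt$, which ranges over an interval of length at least $1/6$. Summing over
$j$, we see that $\theta=\theta_ne_t$ is $K$-tame at all levels $j<n$ for a
proportion at least $1-C_0K^{-\kappa}$ of $t\in I_n$. Here $C_0$ is independent
of $n$ and $K$. For such $t$, the identity $\beta_k*(e_tf_n)(x)=0$ reads
$$\int w(u)\,\frac{G(t+u)}{G(t)}\prod_{j<n}h_j(\theta,u)\,du=0.$$
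By~\eqref{flat} and~\eqref{growth}, $|Y_n(\theta)|\le C\la^n$. In view
of~\eqref{cauchy}, for every $l\le n$ the character $\theta$ belongs to the
closed set
$$E_l:=\bigl\{\theta\in H\colon\theta\text{ is $K$-tame at all levels }j<l,\ \
|Y_l(\theta)|\le2C\la^{l/2}\bigr\}.$$

Letting $n\to\infty$ and using Remark~\ref{equi}, we get
$\Pp(E_l)\ge1-C_0K^{-\kappa}$. The set of characters that lie in infinitely
many $E_l$ satisfies the same bound. Each of them is $K$-tame, and
$\int w\,\Phi_\theta=\lim_lY_l(\theta)=0$. It remains to let $K\to\infty$.
\end{proof}

\section{Regularity dichotomy}\label{dichotomy}

In this section we prove that $\mu$ is a polynomial on every null interval,
treating in turn the three cases listed in the introduction. We will use the
compact groups
$$F_n:=\{\varphi\in H\colon\varphi=1\text{ on }M_n\},$$
each with its own Haar probability measure. Note that $F_n$ is the dual of
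$M/M_n$.

\subsection*{Algebraic integers}

\begin{proposition}\label{integer}
If $\la$ is an algebraic integer and $J$ is null, then $\mu=0$ on $J$.
\end{proposition}

\begin{proof}
The group $M$ is finitely generated, so it is a lattice in $V:=M\otimes\R$. Fix
an inner product on $V$ and put $\theta_y(x):=e^{i\langle y,x\rangle}$. The map
$y\mapsto\theta_y$ is a covering of the torus $H$ by $V$.

Multiplication by $\la$ on $M$ extends to a linear map $\Lambda$ of $V$. Let
$\varrho$ be the largest modulus of a Galois conjugate of $\la$. The product of
the conjugates is a nonzero integer, so $\varrho>1$. For nonzero $x\in M$, the
$\Lambda$-cyclic subspace of $x$ is isomorphic to $\Q(\la)\otimes\R$, with
$\Lambda^jx$ corresponding to $\la^j$. Hence $|\Lambda^jx|$ is comparable to
$\varrho^j$.

Let $y$ be uniformly distributed in the ball $\{|y|\le\varrho^{-n}\}$. We claim
that
\begin{equation}\label{ball}
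\mathrm{Prob}\bigl\{|m_j(\theta_y,0)|<\delta\bigr\}\le C\delta^\kappa
\end{equation}
with $C$ independent of $j$ and $n$. There is $j_0$ such that
$|m_j(\theta_y,0)-1|\le1/2$ whenever $j<n-j_0$, which proves the claim for
those $j$. Let $j\ge n-j_0$. The vectors $v_d:=\varrho^{-j}\Lambda^jd$ have
mutual distances bounded above and below, uniformly in $j$. Since their number
is fixed, there is a unit vector $v$ such that the numbers
$\langle v,v_d\rangle$ have the same property. On each segment $y=y_0+\tau v$,
$|\tau|\le\varrho^{-n}$, the function $m_j(\theta_y,0)$ is an exponential sum
with these frequencies in the variable $\varrho^j\tau$. This variable ranges
over an interval of length at least $2\varrho^{-j_0}$. Lemma~\ref{sublevel} and
Fubini's theorem give~\eqref{ball}.

By~\eqref{ball}, there is $K$ independent of $n$ such that $\theta_y$ is
$K$-tame with probability at least $1/2$. Proposition~\ref{typical} then
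provides $y_n\to0$ such that $\theta_{y_n}$ is $K$-tame and
$\Phi_{\theta_{y_n}}$ has a gap on $J$. For each $j$ we have
$h_j(\theta_{y_n},u)\to m(\la^ju)$, so $\Phi_{\theta_{y_n}}\to\Phi$ pointwise
by~\eqref{factor}. We conclude by~\eqref{growth} and Remark~\ref{closed}.
\end{proof}

\subsection*{Ratios with a rational power}

\begin{proposition}\label{rational}
Assume that a positive power of $\la$ is rational and that $J$ is null. Then
$\mu$ is a polynomial on $J$. If moreover $\mu=\mu_{\la,p}$ and $(\la,p)$ is
not of the form $(2^{-1/s},1/2)$, then $\mu=0$ on $J$.
\end{proposition}

\begin{proof}
Denote the given ratio by $\la_0$ and let $s\ge1$ be minimal with
$\la_0^s\in\Q$. Grouping the factors of~\eqref{Phi} in blocks of $s$, we regard
$\mu$ as a refinable distribution with ratio $\la:=\la_0^s$, whose digits and
weights are the atoms of $\sigma_s$ and their masses. The normalization is
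preserved and $J$ remains null. From now on all notation refers to the new
data. Write $\la=b/a$ in lowest terms. Then $M_n=a^{1-n}M_1$.

\smallskip
\noindent\textbf{Step 1}: \emph{good characters in $F_n$.}
For $j\ge n$, the map $M_1\to M/M_n$, $x\mapsto\la^jx$, has kernel
$a^{j-n+1}M_1$. So if $\varphi$ is uniform in $F_n$, the character
$x\mapsto\varphi(\la^jx)$ is uniform on the grid of $a^{j-n+1}$-torsion points
of the torus dual to $M_1$. The function $\zeta\mapsto\sum_dc_d\,\zeta(d)$ is
Lipschitz on this torus. Hence~\eqref{haar small}, applied at level $0$, yields
$$\mathrm{Prob}\bigl\{|m_j(\varphi,0)|<\delta\bigr\}
\le C(\delta+a^{n-j})^\kappa.$$
Given $l\ge1$, call $\varphi\in F_n$ \emph{good} if
$$|m_j(\varphi,0)|\ge(j-n)^{-\gamma}\qquad\text{for all }j\ge n+l.$$
This has probability at least $1-C_1/l$, with $C_1$ independent of $n$ and $l$.
We fix $l$ such that $C_1/l<2^{-s}$. A good character is $1$-tame at all levels
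$j\ge n+l$.

\smallskip
\noindent\textbf{Step 2}: \emph{for almost every good $\varphi\in F_n$, the
function}
$$\Psi_\varphi(u):=\prod_{j<n+l}m_j(\varphi,u)\prod_{j\ge n+l}h_j(\varphi,u)$$
\emph{has a gap on $J$.} For $y$ in the finite dimensional space
$\Hom(M,\R)=\Hom(M_n,\R)$, let $\theta_y:=e^{iy}\in H$. The map
$y\mapsto\theta_yF_n$ is a covering of the torus $H/F_n$. By
Proposition~\ref{typical} and Fubini's theorem, for almost every
$\varphi\in F_n$ there is a sequence $y\to0$ along which $\varphi\theta_y$ is
tame and $\Phi_{\varphi\theta_y}$ has a gap on $J$. Then its multiple
$\Psi_{\varphi\theta_y}$ has one too. Since $\la$ is rational,
$y(\la^jd)=\la^jy(d)$, and therefore
$$|m_j(\varphi\theta_y,0)-m_j(\varphi,0)|\le C|y|\la^j.$$
If $\varphi$ is good and $y$ is small, $\varphi\theta_y$ is thus $2$-tame at
all levels $j\ge n+l$. By~\eqref{factor}, \eqref{growth} and
Remark~\ref{closed}, we may let $y\to0$.

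\smallskip
\noindent\textbf{Step 3}: \emph{the limit $n\to\infty$.}
For each $n$ choose $\varphi_n\in F_n$ as in Step 2. Then
$$\Psi_{\varphi_n}(u)=\hat\sigma_n(u)\,f_n(\la^nu)
\prod_{j\ge n+l}h_j(\varphi_n,u),$$
where
$$f_n(z):=\sum_x\sigma_l(\{x\})\,\varphi_n(\la^nx)\,e^{-izx}.$$
The numbers $\varphi_n(\la^nx)$ are roots of unity of order dividing $a^l$, so
along a subsequence $f_n$ is a fixed nonzero exponential sum $f$. Let
$r:=\ord_0f$ be its order of vanishing at the origin. Then
$\la^{-nr}f(\la^nu)\to c\,u^r$ with $c\ne0$, and these functions are bounded by
$C|u|^r$ on $\R$. By~\eqref{factor}, the last product tends to $1$, while
$\hat\sigma_n\to\Phi$. Both obey~\eqref{growth} with $K=1$. Hence $u^r\Phi(u)$
has a gap on $J$, which means that $\partial^r\mu=0$ on $J$. This proves the
first assertion.

\smallskip
\noindent\textbf{Step 4}: \emph{Bernoulli convolutions.}
It suffices to show that, with probability at least $2^{-s}$, a character
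$\varphi\in F_n$ satisfies $m_j(\varphi,0)\ne0$ for all $j\ge n$. Indeed, by
the choice of $l$ we can then require this of $\varphi_n$, which gives $r=0$.

Let $\{0,d\}$ be the original digits. We have
$$m_j(\varphi,0)=\prod_{t=0}^{s-1}\bigl(p+(1-p)\,\zeta_{t,j}\bigr),\qquad
\zeta_{t,j}:=\varphi(\la^j\la_0^t\,d).$$
This never vanishes if $p\ne1/2$. Let $p=1/2$. Then $\la\ne1/2$ by assumption,
so $a\ge3$. The polynomial $X^s-\la$ is irreducible over $\Q$, because a monic
factor of degree $t$ has constant term of modulus $\la_0^t$. Hence the numbers
$\la_0^td$, $0\le t<s$, form a basis of $M_1$, and the $s$ sequences
$(\zeta_{t,j})_{j\ge n}$ are independent. The variable $\zeta_{t,j}$ is uniform
among the roots of unity of order dividing $a^{j-n+1}$. So each sequence takes
the value $-1$ with probability at most $\sum_{i\ge1}a^{-i}\le1/2$, and all of
them avoid it with probability at least $2^{-s}$.
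\end{proof}

\subsection*{The remaining ratios}

We need two lemmas. The first one concerns systems of convolution equations on
an interval.

\begin{lemma}\label{common}
Let $\eta>0$ and $x_+-x_->4\eta$. Let $\sigma$ and $\tau\ne0$ be finitely
supported measures with $\supp\tau\subset[-\eta,\eta]$. Assume that for every
$z\in\C$ there is a smooth function $g\ne0$ supported in $[-\eta,\eta]$ such
that
$$\sigma*g=0\ \text{ on }(x_-,x_+)\qquad\text{and}\qquad
\ord_z\hat g\le\ord_z\hat\tau.$$
Then $\sigma*\tau$ has no atoms in $(x_-+2\eta,\,x_+-2\eta)$.
\end{lemma}

\begin{proof}
For an entire function $E\not\equiv0$ of exponential type, let
$\ind_E(z):=\limsup_{t\to+\infty}t^{-1}\log|E(tz)|$, $z\ne0$. We use three
classical facts (see~\cite[Chapters I, III and V]{Le}).
\begin{enumerate}
\item[(a)] If a quotient of entire functions of exponential type is entire, it
has exponential type.
\item[(b)] If $g\ne0$ is smooth and compactly supported, then
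$\ind_{\hat g}(z)=\max_{x\in\supp g}x\im z$. Moreover, $\hat g$ has completely
regular growth, so $\ind_{E\hat g}=\ind_E+\ind_{\hat g}$.
\item[(c)] If $\ind_E(z)\le\max_{x\in I}x\im z$ for all $z$, where $I$ is a
compact interval, then the Borel transform of $w\mapsto E(iw)$ extends
holomorphically to $\C\setminus I$.
\end{enumerate}

For each $g$ as in the statement, write $\sigma*g=L_g+R_g$, where $L_g$ and
$R_g$ have compact supports in $(-\infty,x_-]$ and $[x_+,\infty)$ respectively.
For two such functions we have $(L_g+R_g)*g'=(L_{g'}+R_{g'})*g$. Comparing
supports gives $L_g*g'=L_{g'}*g$ and $R_g*g'=R_{g'}*g$. Thus the meromorphic
functions
$$E_-:=\hat\tau\,\hat L_g/\hat g,\qquad E_+:=\hat\tau\,\hat R_g/\hat g$$
do not depend on $g$. By the assumption on the orders, they are entire.

By (a), (b) and (c), the Borel transform of $E_-(iw)$ is holomorphic outside a
compact subinterval of $(-\infty,x_-+2\eta]$, and that of $E_+(iw)$ is
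holomorphic outside a compact subinterval of $[x_+-2\eta,\infty)$. This is
trivially so for a function that vanishes identically. But
$E_-+E_+=\widehat{\sigma*\tau}$, so the sum of the two Borel transforms is
$$\sum_x\frac{(\sigma*\tau)(\{x\})}{\zeta-x}.$$
The complement of the two intervals is connected, so this rational function of
$\zeta$ has no poles in $(x_-+2\eta,x_+-2\eta)$.
\end{proof}

The second lemma says that a zero contributed by the small scales can be
removed without changing the character on $M_n$.

\begin{lemma}\label{zeros}
Assume that $\la$ is not an algebraic integer and has no rational positive
power. For every large $n$ there is $N>n$ with the following property. For
$\Pp$-almost every $\theta$ and for every $z\in\C$, the set of
$\varphi\in F_n$ such that
\begin{equation}\label{orders}
\sum_{j\ge n}\ord_zm_j(\theta\varphi,\cdot)\le
\sum_{n\le j<N}\ord_zm_j(\theta,\cdot)
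\end{equation}
has positive measure in $F_n$.
\end{lemma}

\begin{proof}
Let $\Delta:=(D-D)\setminus\{0\}$.

\smallskip
\noindent\textbf{Case 1}: \emph{$\la$ is transcendental.}
For $x\in\Delta$ the numbers $\la^jx$ are linearly independent over $\Q$. Hence
there is $N>n$ such that none of them with $j\ge N$ lies in the $\Q$-span of
$M_n$. Fix $\theta$, $z$ and $j\ge N$. There is a $\Q$-linear map
$y\colon\R\to\R$ that vanishes on $M_n$ and is injective on $\la^jD$. For each
$\varphi\in F_n$, the function $t\mapsto m_j(\theta\varphi e^{ity},z)$ is a
nonzero exponential sum, so it has countably many zeros. Since
$e^{ity}\in F_n$, Fubini's theorem shows that $m_j(\theta\varphi,z)\ne0$ for
almost every $\varphi\in F_n$. At the finitely many levels $n\le j<N$, the
order of vanishing at $z$ is upper semicontinuous in $\varphi$.
Thus~\eqref{orders} holds for almost every $\varphi$ near $1$.

\smallskip
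\noindent\textbf{Case 2}: \emph{$\la$ is algebraic.}
Let $n\ge\deg\la$, so that $M/M_n$ is a torsion group. As no power of $\la$ is
rational, there is $l\ge1$ such that
\begin{equation}\label{irrational}
\frac{\la^jx}{\la^{j'}x'}\notin\Q\qquad
\text{for all }x,x'\in\Delta\text{ and }|j-j'|\ge l.
\end{equation}
We claim that for almost every $\theta$, the functions
$m_j(\theta\varphi,\cdot)$ and $m_{j'}(\theta\varphi',\cdot)$ have no common
zero whenever $|j-j'|\ge l$ and $\varphi,\varphi'\in F_n$.

The elements of $F_n$ have only finitely many restrictions to $\la^jD$ and to
$\la^{j'}D$. We may therefore fix $j,j',\varphi,\varphi'$. Let $x_1,\dots,x_r$
be a basis of $M_k$ for some $k>j,j'$, and write $\theta(x_t)=e^{iy_t}$, with
$y$ uniform in $[0,2\pi]^r$. The two functions are the values of two Laurent
polynomials $P$, $P'$ at the point $(e^{i(y_t-zx_t)})_{t\le r}$. Under the
identification $M_k\cong\Z^r$, their sets of exponents are $\la^jD$ and
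$\la^{j'}D$.

The polynomials $P$ and $P'$ are coprime. Otherwise their Newton polytopes
would have a common Minkowski summand other than a point. They would then have
parallel edges, contrary to~\eqref{irrational}. So $\{P=P'=0\}$ has dimension
at most $r-2$ in $(\C^*)^r$. The set of $y\in\C^r$ for which a common zero $z$
exists is therefore a holomorphic image of an analytic set of dimension at most
$r-1$. It is covered by countably many complex submanifolds of dimension less
than $r$, and each of them meets $\R^r$ in a set of Lebesgue measure zero. This
proves the claim.

Next, for each real $x\ne0$ we have $\la^jx\notin M_n$ for all large $j$.
Indeed, $|\la|_v>1$ for some non-Archimedean absolute value $|\cdot|_v$ of
$\Q(\la)$, while the finitely generated group $x^{-1}M_n\cap\Q(\la)$ is bounded
for $|\cdot|_v$. So we can choose $N_0\ge n$ such that for all $k\ge N_0$ the
points $\la^kx$, $x\in\supp\sigma_l$, are distinct modulo $M_n$. For such $k$,
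\begin{equation}\label{window}
\prod_{k\le j<k+l}m_j(\theta\varphi,z)
=\sum_x\sigma_l(\{x\})\,\theta(\la^kx)\,e^{-iz\la^kx}\,\varphi(\la^kx)
\end{equation}
is a nontrivial linear combination of distinct characters of $F_n$. It is
therefore nonzero on a nonempty open set of $\varphi\in F_n$.

Put $N:=N_0+l$. Take $\theta$ as in the claim and $z\in\C$, and let
$$S:=\{j\ge n\colon m_j(\theta\varphi,z)=0\text{ for some }\varphi\in F_n\}.$$
Any two elements of $S$ differ by less than $l$. If $S\subset[n,N)$,
then~\eqref{orders} holds on $F_N$, which has finite index in $F_n$. Otherwise
$k:=\min S\ge N_0$ and $S\subset[k,k+l)$. In this case the left-hand side
of~\eqref{orders} is zero wherever~\eqref{window} is nonzero.
\end{proof}

\begin{proposition}\label{rest}
Assume that $\la$ is not an algebraic integer and has no rational positive
power. If $J$ is null, then $\mu=0$ on $J$.
\end{proposition}

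\begin{proof}
Write $J=(x_-,x_+)$. Let $n$ be large, let $\eta:=2\la^n$ and let $N$ be given
by Lemma~\ref{zeros}. By Proposition~\ref{typical} and Fubini's theorem, we can
fix $\theta$ as in that lemma such that, for almost every $\varphi\in F_n$, the
character $\theta\varphi$ is tame and $\Phi_{\theta\varphi}$ has a gap on $J$.
Put
$$\sigma:=\sigma_n^\theta,\qquad\tau:=\nu_n^\theta*\cdots*\nu_{N-1}^\theta.$$

Let $z\in\C$. Choose $\varphi$ with the two properties above that also
satisfies~\eqref{orders}. Choose $k>\la^{-n}$ with $\hat\beta_k(z)\ne0$, which
is possible because $\hat\beta_k(z)\to1$. Define $g$ by
$$\hat g=\hat\beta_k\prod_{j\ge n}h_j(\theta\varphi,\cdot).$$
The partial products are Fourier transforms of smooth functions supported in
$[-1/k,\la^n+1/k]$. By~\eqref{growth}, these functions converge uniformly with
all their derivatives. So $g$ is smooth, nonzero and supported in
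$[-\eta,\eta]$, and $\ord_z\hat g\le\ord_z\hat\tau$ by~\eqref{orders}. Since
$\varphi=1$ on $M_n$, the Fourier transform of $\sigma*g$ is a constant
multiple of $\hat\beta_k\Phi_{\theta\varphi}$. Hence $\sigma*g=0$ on
$(x_-+\eta,x_+-\eta)$.

By Lemma~\ref{common}, the measure $\sigma*\tau=\sigma_N^\theta$ has no atoms
in $(x_-+3\eta,x_+-3\eta)$. Neither does $\sigma_N$, which has the same
support. By~\eqref{split}, $\mu=0$ on $(x_-+4\eta,x_+-4\eta)$. Now let
$n\to\infty$.
\end{proof}

We can now prove the statements of Section~\ref{intro}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $J$ is not null, apply Proposition~\ref{not null}. If $J$ is null, then
$\mu$ is a polynomial on $J$ by Propositions~\ref{integer}, \ref{rational}
and~\ref{rest}, which together cover all $\la\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
An interval on which $\mu$ is a nonzero polynomial is null, by
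Remark~\ref{poly is null}. Propositions~\ref{integer} and~\ref{rest} show that
a power of $\la$ is rational. For a Bernoulli convolution,
Proposition~\ref{rational} then gives $(\la,p)=(2^{-1/s},1/2)$. The converse is
Example~\ref{spline} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spaces}]
There is an open interval $J'$ with compact closure in $J$ on which $\mu$ is
not a polynomial. Take $\chi\in C_c^\infty(J)$ equal to $1$ near the closure of
$J'$ and let $f:=\chi\mu\in X$. For small $\ep$ and
$\psi\in C_c^\infty(-\ep,\ep)$ we have $\psi*\mu=\psi*f$ on $J'$. By
Theorem~\ref{main},
\begin{equation}\label{compare}
\norm{\psi*\mu}_q\le C\norm{\psi*f}_q,\qquad1\le q\le\infty.
\end{equation}
In what follows $n$ and $n'$ are large.

Take $\psi=\partial^k(\beta_n-\beta_{n'})$. If $\partial^kf\in L^q$ with
$q<\infty$, then $\beta_n*\partial^k\mu$ is a Cauchy sequence in $L^q$. If
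$\partial^kf$ is continuous, it is a Cauchy sequence in the uniform norm. This
settles $C^k$, and $W^{k,q}$ for $q<\infty$. The choice
$\psi=\partial^k\beta_n$ with $q=\infty$ settles $W^{k,\infty}$, and
$\psi=\partial\beta_n$ with $q=1$ settles $BV$.

Let $\Delta_h^l$ denote the finite difference of order $l$ and step $h$. Taking
$\psi=\Delta_h^l\partial^k\beta_n$ and letting $n\to\infty$, we get
$$\norm{\Delta_h^l\partial^k\mu}_q\le C\norm{\Delta_h^l\partial^kf}_q
\qquad\text{for all small }h,$$
whenever $\partial^kf\in L^q$. This settles $C^{k,\alpha}$. By the
characterization of Besov spaces in terms of differences, it also settles
$B^s_{q,r}$.

Finally, fix $n$ and take $\psi(x)=e^{iux}\beta_n(x)$, so that $\hat\psi(u)=1$.
The function $\psi*f$ is supported in a fixed compact set, so~\eqref{compare}
gives
$$|\Phi(u)|\le\norm{\psi*\mu}_1\le C\norm{\psi*f}_\infty
\le C\int|\hat\beta_n(v-u)|\,|\hat f(v)|\,dv.$$
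The right-hand side is $O(|u|^{-s})$ if $\hat f$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bern}]
By Theorem~\ref{poly}, $\mu_{\la,p}$ is not a polynomial on $J$, so the first
assertion follows from Corollary~\ref{spaces}. In particular, a $C^{k,\alpha}$
density on $J$ yields one on $\R$. Such a density gives mass
$O(\la^{n(k+\alpha+1)})$ to the closed $\la^n$-neighborhood of either endpoint
of the support. These two masses are at least $p^n$ and $(1-p)^n$. Hence
$\max\{p,1-p\}\le\la^{k+\alpha+1}$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{spline}
Let $p=1/2$ and $\la=2^{-1/s}$. Sorting the factors of~\eqref{Phi} according to
$j$ modulo $s$ shows, as observed by Wintner~\cite{Wi}, that $\mu_{\la,p}$ is a
convolution of $s$ uniform distributions. Its density is a spline. It is
analytic between the knots but is not $C^\infty$ on $\R$, so the conclusion of
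Corollary~\ref{bern} fails for each of the excluded parameters.
\end{example}

\begin{example}
In Theorem~\ref{poly}, the rational number $\la^s$ need not be the reciprocal
of an integer. Let $\la=b/a<1/2$ be in lowest terms, and take
$D=\{0,\dots,a-1\}$ with equal weights. Then $m(2\pi x)=0$ for
$x\in a^{-1}\Z\setminus\Z$. For an integer $k\ne0$, the first noninteger term
of the sequence $k\la^j$ lies in this set, so $\hat\mu_1(2\pi k)=0$. Hence the
integer translates of $\mu_1$ add up to Lebesgue measure. The support of
$\mu_1$ lies in $[0,\ell]$, where $\ell=(a-1)\la/(1-\la)<a-1$. Only the
translates by $0,\dots,a-1$ meet the interval $(\ell-1,a)$, and so $\mu$ has
constant density $1/a$ on it.
\end{example}

\begin{example}
Let $p=1/2$ and let $1/\la\in(1,2)$ be a Salem number. Then $\Phi$ has no power
decay (see~\cite[Section 5]{PSS}). A compactly supported function that is
H\"older continuous or of bounded variation does have power Fourier decay. By
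Corollary~\ref{bern}, the density of $\mu_{\la,p}$, if it exists, is neither
H\"older continuous nor monotone on any subinterval of its support.
\end{example}

\end{document}
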